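# Fulde–Ferrell Phase as the Global Free-Energy Minimum of a Two-Dimensional Spin-Orbit Coupled Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single Fulde–Ferrell (FF) plane wave minimizes the mean-field free energy of a two-dimensional Rashba Fermi gas among all periodic order parameters, whenever the in-plane Zeeman field is below a universal fraction of the excitation gap. The fraction is independent of binding energy, chemical potential and spin-orbit strength, so the result holds throughout the BCS-BEC crossover. It extends to all temperatures, with the normal gas as the case of zero amplitude. We also bound the cost of every competing state from below. This excludes Larkin–Ovchinnikov states, stripes, soliton lattices and two-dimensional crystals. The field range is optimal up to the numerical value of the fraction.

## 1. Introduction

Six decades ago, Fulde and Ferrell (FF) [1] and Larkin and Ovchinnikov (LO) [2] found that a Zeeman field can give Cooper pairs a finite momentum. They proposed the order parameters

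$$\Delta_{\rm FF}(\mathbf x)=\Delta e^{i\mathbf Q\cdot\mathbf x},\qquad \Delta_{\rm LO}(\mathbf x)=\Delta\cos(\mathbf Q\cdot\mathbf x).\tag{1}$$

These are two members of an infinite family of modulated states, and it is hard to decide which member has the lowest free energy. Spin-orbit (SO) coupling changes the competition, because together with an in-plane field it removes the inversion symmetry of the Fermi surface [3–5]. Zheng *et al.* [6] minimized the energy of the two-dimensional (2D) Rashba gas numerically over plane waves and obtained a large FF region. They argued from $F(\mathbf Q)\ne F(-\mathbf Q)$ that the FF state also beats the LO state. Other plane-wave studies of SO coupled gases found that any nonzero in-plane field destabilizes zero-momentum pairing [7–9].

Two obstacles have kept these findings from determining the equilibrium state. Firstly, a comparison of trial states says nothing about the states left out, and some of those do win. Stripes and skyrmion lattices appear in Rashba superconductors [4,5,10,11], and generalized LO states appear in optical lattices [12]. Most recently, Mukasa and Masaki [13] found numerically that a soliton lattice replaces the FF state through a first-order transition, which no local stability test can detect. Secondly, the closest rigorous results do not cover this problem. The proofs that a uniform BCS state is a global minimizer [14,15] assume a spin-balanced gas with a symmetric dispersion, and the recent analysis of the imbalanced gas in Ref. [16] is restricted to translation-invariant states.

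Here we overcome both obstacles at fields below a fixed fraction of the gap. We prove a lower bound on the free energy of an arbitrary periodic order parameter, and one plane wave attains it. To our knowledge this is the first proof that the FF state of this model is the global mean-field minimum. The use of a determinant inequality to select a condensate is in the spirit of Vafa and Witten [17]. The strategy of bounding the excess free energy by a positive form follows Refs. [14,15]. The additional ingredient is a triangular transformation of determinant one, built from the order parameter itself, which absorbs the deformation of the Fermi surface.

The model and the main result are given in Sec. 2. We estimate the Fermi surface deformation in Sec. 3 and derive the determinant bound in Sec. 4. The proof is completed in Sec. 5, and its consequences for the phase diagram are drawn in Sec. 6. Sections 7 and 8 discuss measurement and solid materials, and Sec. 9 concludes.

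## 2. Physical Model

We set $\hbar=m=k_B=1$ and use the model of Ref. [6]. The zero-field kinetic energy is

$$\xi(\mathbf k)=k^2/2-\mu+\alpha(k_x\sigma_y-k_y\sigma_x),\qquad\alpha\ge0 .\tag{2}$$

Its eigenvalues are $\xi_\pm=(k\pm\alpha)^2/2-\tilde\mu$, where $\tilde\mu=\mu+\alpha^2/2$. We write $\tilde\mu_\pm=\max(\pm\tilde\mu,0)$. With $\mathbf p=-i\nabla$, the Bogoliubov–de Gennes operator is

$$H_\Delta=\begin{pmatrix}\xi(\mathbf p)-h\sigma_x&\Delta(\mathbf x)\\ \Delta^*(\mathbf x)&-\xi(\mathbf p)-h\sigma_x\end{pmatrix}.\tag{3}$$

By a *periodic order parameter* we mean any bounded function $\Delta=\sum_{\mathbf q}\Delta_{\mathbf q}e^{i\mathbf q\cdot\mathbf x}$ whose momenta lie on a translate of an arbitrary 2D lattice. The cell may have any size and shape, and $\Delta$ may have nodes and vortices.

Traces, logarithms of determinants and Hilbert–Schmidt norms $\|\cdot\|_2$ are taken per unit area. Brackets denote spatial averages, and $\int_{\mathbf k}=\int d^2k/(2\pi)^2$. The free energy relative to the normal gas is

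$$F[\Delta]=\frac{\langle|\Delta|^2\rangle}{|g|}-\frac14\sum_\omega L_\omega[\Delta],\qquad L_\omega[\Delta]=\ln\left|\frac{\det(H_\Delta-i\omega)}{\det(H_0-i\omega)}\right|^2 .\tag{4}$$

Here $\sum_\omega$ is $T$ times the sum over $\omega=(2n+1)\pi T$, or $\int d\omega/2\pi$ at $T=0$. The ratio is the Fredholm determinant $\det(1-G_+\Delta G_-\Delta^*)$, with $G_\pm=(\pm\xi-h\sigma_x-i\omega)^{-1}$. It exists because $G_+\Delta$ and $G_-\Delta^*$ are Hilbert–Schmidt.

The contact interaction is regularized by the binding energy $E_b>0$. We restrict the sum to $|\omega|\le M$, put

$$\frac1{|g|}=\int_{-M}^{M}\frac{d\omega}{2\pi}\int_{\mathbf k}\frac1{\omega^2+(k^2+E_b)^2/4},\tag{5}$$

and take the lower limit as $M\to\infty$. All estimates below are uniform in $M\ge E_g$, with $E_g$ defined in Eq. (7). For a plane wave the limit exists and is the usual renormalized potential, which we denote by $f(s,\mathbf Q)=F[\sqrt s\,e^{i\mathbf Q\cdot\mathbf x}]$.

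The scales of the problem are fixed at zero field. The function

$$a(s)=\frac1{|g|}-\frac12\sum_\omega{\rm Tr}\,\frac1{\omega^2+s+\xi^2}\tag{6}$$

is increasing. Let $s_0$ be its zero, or $s_0=0$ if it has no positive zero, so that $\sqrt{s_0}$ is the zero-field order parameter. Define

$$E_g=\sqrt{\pi^2T^2+s_0+\tilde\mu_-^2},\qquad v=\sqrt{E_g+\tilde\mu_+},\qquad \ell=\frac v{E_g},\qquad N=1+\frac\alpha v .\tag{7}$$

The energy $E_g$ is always positive, and at $T=0$ it is the excitation gap. The length $\ell$ is the pair size, and $N$ measures the density of states.

**Main result.** *There are numerical constants $c,C>0$ with the following property. For all $\alpha\ge0$, $E_b>0$, $\mu$, $T\ge0$ and $|h|\le cE_g$, there exist $\Delta_0\ge0$ and $\mathbf Q$, with $|\Delta_0^2-s_0|\le C|h|E_g$ and $|\mathbf Q|\le C|h|/v$, such that every periodic order parameter satisfies*

$$F[\Delta]-F[\Delta_0e^{i\mathbf Q\cdot\mathbf x}]\ge cN\Big\{\Big\langle\Big(\sqrt{E_g^2+|\Delta|^2}-\sqrt{E_g^2+\Delta_0^2}\Big)^2\Big\rangle+\sum_{\mathbf q}\min(\ell^2|\mathbf q-\mathbf Q|^2,1)\,|\Delta_{\mathbf q}|^2\Big\}.\tag{8}$$

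*Hence $\Delta_0e^{i\mathbf Q\cdot\mathbf x}$ is the unique minimizer, up to a constant phase. At $T=0$ and nonzero density this state has $\Delta_0>0$ and is gapped, and $\mathbf Q\neq0$ whenever $\alpha h\ne0$.*

In Secs. 3–5 we choose units with $E_g=1$. Then $\ell^2=1+\tilde\mu_+$, and $\pi T$, $s_0$ and $\tilde\mu_-$ are at most one. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide numerical constants only.

## 3. Deformation of Fermi Surface

We shall compare an arbitrary order parameter with a reference plane wave $(s,\mathbf Q)$. The reference is called *admissible* if

$$s\ge0,\qquad|s-s_0|\le\tfrac12,\qquad \eta\equiv|h|+\ell|\mathbf Q|\le\eta_0,$$

where $\eta_0$ is a small numerical constant. It need not solve any gap equation. Introduce

$$r=(\omega^2+s+\xi^2)^{-1/2},\qquad\rho=r^{1/2},\qquad w(\mathbf k,\omega)=\|r(\mathbf k,\omega)\| .\tag{9}$$

Since $\omega^2+s+\xi_\pm^2\ge1/2$, we have $w\le\sqrt2$, and the eigenvalues of $r$ obey $r_\pm\asymp(1+|\omega|+|\xi_\pm|)^{-1}$.

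Write $\Delta=e^{i\mathbf Q\cdot\mathbf x}\psi$ and remove the factor $e^{i\mathbf Q\cdot\mathbf x}$ by a symmetric gauge transformation. Multiplying $H_\Delta-i\omega$ by $\rho$ on both sides gives

$$V=\begin{pmatrix}A&\rho\psi\rho\\ \rho\psi^*\rho&B\end{pmatrix},\qquad A=(\xi-i\omega)r+W_+,\qquad B=-(\xi+i\omega)r+W_-,\tag{10}$$

where

$$W_\pm=\rho\left(\tfrac12\mathbf Q\cdot\nabla_{\mathbf k}\xi-h\sigma_x\pm\tfrac18Q^2\right)\rho .\tag{11}$$

The matrices $W_\pm$ contain the whole deformation of the Fermi surface. We need three estimates that are uniform in the crossover.

*Density of states.* Combining the two helicity bands gives, for any function $\Phi$,

$${\rm Tr}\,\Phi(\xi)=\frac1\pi\int_0^\infty dt\,\max(t,\alpha)\,\Phi(t^2/2-\tilde\mu).\tag{12}$$

For $t\ge\ell/2$ the measure is $\lesssim N\,d\xi$. For $t<\ell/2$ we have $1+|\xi|\gtrsim\ell^2$, and this region has measure $\lesssim N\ell^2$. On the shell $\tilde\mu_-+1\le\xi\le\tilde\mu_-+2$ we have $t\asymp\ell$ and $\xi\asymp1$, and the shell has measure $\asymp N$. For each fixed $p\ge2$ it follows that

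$${\rm Tr}\,r^p\lesssim N(1+|\omega|)^{1-p},\qquad {\rm Tr}\,r^p\asymp N\quad\text{for }|\omega|\le1 .\tag{13}$$

In particular $\sum_\omega\int_{\mathbf k}w^p\lesssim N$ for $p\ge5/2$. Because $\pi T\le1$, the frequencies $|\omega|\le1$ carry total weight $\asymp1$.

*Smoothness.* A matrix function $z(\mathbf k,\omega)$ belongs to the class $S^p$ if $\|\nabla_{\mathbf k}^jz\|\lesssim\ell^jw^p$ for $j=0,1,2$. The indices add under multiplication. If $z\in\eta S^{1/2}$ and $\eta_0$ is small, then $(1+z)^{-1}-1\in\eta S^{1/2}$.

Let $\partial$ be a derivative in a fixed direction, so that $\partial^2\xi=1$. In the helicity basis, the radial derivative of $\xi$ is diagonal with entries $k\pm\alpha$. The tangential derivative is off-diagonal with entries of modulus $\alpha\le k+\alpha$. Since $(k\pm\alpha)^2=2(\xi_\pm+\tilde\mu)\lesssim\ell^2/\rho_\pm^2$,

$$|(\partial\xi)_{ab}|\lesssim\ell/\min(\rho_a,\rho_b),\qquad a,b=\pm.\tag{14}$$

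The derivatives of $\rho$ are given by divided differences [18]:

$$(\partial\rho)_{ab}=\rho[\xi_a,\xi_b](\partial\xi)_{ab},\qquad(\partial^2\rho)_{ac}=\rho'(\xi_a)\delta_{ac}+2\sum_b\rho[\xi_a,\xi_b,\xi_c](\partial\xi)_{ab}(\partial\xi)_{bc}.$$

Let $\rho_>$ and $\rho_<$ be the larger and smaller of $\rho_a,\rho_b$. Then

$$|\rho[\xi_a,\xi_b]|\lesssim\rho_>\rho_<^2,\qquad|\rho[\xi_a,\xi_a,\xi_b]|\lesssim\rho_>\rho_a^2\rho_<^2 .\tag{15}$$

Indeed, if $|\xi_a-\xi_b|\le\rho_<^{-2}/2$, then $\rho$ varies by a bounded factor between the two points, and Eq. (15) follows from $|\rho^{(j)}|\lesssim\rho^{1+2j}$. Otherwise each division by $\xi_a-\xi_b$ costs at most $2\rho_<^2$.

With only two bands, no other divided differences occur. Equations (14) and (15) give $|(\partial^j\rho)_{ab}|\lesssim\ell^j\rho_a\rho_b$ for $j=1,2$, and hence $\|(\partial^j\rho)\rho^{-1}\|\lesssim\ell^j$. Equation (14) also gives $\|\rho(\partial\xi)\rho\|\lesssim\ell w^{1/2}$. The Leibniz rule now yields

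$$\rho\in S^{1/2},\qquad r\in S^1,\qquad A,B\in S^0,\qquad W_\pm\in\eta S^{1/2}.\tag{16}$$

*Stiffness.* Define

$$\mathcal D_\omega(\mathbf q)=\int_{\mathbf k}{\rm tr}\,[r(\mathbf k+\mathbf q)-r(\mathbf k)]^2,\qquad\chi(\mathbf q)=\min(\ell^2q^2,1).$$

We claim that

$$\mathcal D_\omega(\mathbf q)\gtrsim N\chi(\mathbf q)\qquad\text{for }|\omega|\le1 .\tag{17}$$

Let $\check r(\mathbf x)$ be the Fourier transform of $r$, and put $\nu={\rm tr}\,\check r^\dagger\check r$. This function is radial, because a rotation of $\mathbf k$ acts on $r$ by a spin rotation. Hence $\mathcal D_\omega=2\int d^2x\,\nu\,[1-J_0(q|\mathbf x|)]$.

Let $M_j=\int d^2x\,\nu|\mathbf x|^j$. By Parseval's identity and Eqs. (13) and (16), $M_2\lesssim N\ell^2$ and $M_4\lesssim N\ell^4$. On the shell used above, the radial derivative of $r$ has size $|\xi|r^3t\asymp\ell$, so $M_2\gtrsim N\ell^2$. The bound $1-J_0(z)\gtrsim z^2/(1+z^2)$ and the Cauchy–Schwarz inequality give

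$$\mathcal D_\omega(\mathbf q)\gtrsim\frac{q^2M_2^2}{M_2+q^2M_4},$$

which proves Eq. (17).

## 4. Analytical Details

We now bound $L_\omega$ from above for arbitrary $\psi$. Define the local quantities

$$\epsilon=\sqrt{1+|\psi|^2},\qquad\epsilon_0=\sqrt{1+s},\qquad u=\epsilon-\epsilon_0,\qquad\varphi=\psi\,\epsilon_0/\epsilon .$$

The field $\varphi$ is a bounded copy of $\psi$ and equals $\psi$ wherever $|\psi|^2=s$. Direct calculation gives

$$|\varphi|\le2,\qquad|\varphi-\psi|\le|u|,\qquad\psi^*\varphi-s=(\epsilon_0+\epsilon^{-1})\,u .\tag{18}$$

The two terms in braces in Eq. (8) are $U=\langle u^2\rangle$ and $G=\sum_{\mathbf q}\chi(\mathbf q)|\psi_{\mathbf q}|^2$.

### 4.1 Triangular transformation

Define three matrix functions of momentum, with $d_1$ and $d_2$ positive:

$$d_1^{-2}=A^\dagger A+sr^2,\qquad y=-d_1^2(A^\dagger r+rB),$$
$$d_2^{-2}=s(Ay+r)^\dagger(Ay+r)+(B+sry)^\dagger(B+sry).\tag{19}$$

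We have $(\xi^2+\omega^2+s)r^2=1$ and $A^\dagger r+rB=W_+r+rW_-$. Equation (16) therefore gives $d_{1,2}^2-1\in\eta S^{1/2}$ and $y\in\eta S^{3/2}$. Put

$$X=V\begin{pmatrix}1&y\varphi\\0&1\end{pmatrix}\begin{pmatrix}d_1&0\\0&d_2\end{pmatrix}=\begin{pmatrix}Ad_1&(Ay\varphi+\rho\psi\rho)d_2\\ \rho\psi^*\rho\,d_1&(B+sry+Y)d_2\end{pmatrix},\tag{20}$$

where $Y=\rho\psi^*\rho y\varphi-sry$.

For $\psi=\sqrt s$, Eq. (19) is the Gram–Schmidt procedure for the two block columns of $V$, so $X$ is unitary. For any $\psi$ the triangular factor has determinant one. Consequently

$$L_\omega[e^{i\mathbf Q\cdot\mathbf x}\psi]-L_\omega[\sqrt s\,e^{i\mathbf Q\cdot\mathbf x}]=\ln\det X^\dagger X .$$

Let $X_1,X_2$ be the block columns of $X$. We use Fischer's inequality $\det X^\dagger X\le\det X_1^\dagger X_1\,\det X_2^\dagger X_2$, and apply $\ln z\le z-1$ to the second factor. This gives

$$\ln\det X^\dagger X\le{\rm Tr}(X^\dagger X-1)-\Gamma_\omega,\qquad\Gamma_\omega={\rm Tr}[Z-\ln(1+Z)]\ge0,\tag{21}$$

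with $Z=X_1^\dagger X_1-1=d_1\rho(\psi r\psi^*-sr)\rho d_1$.

These steps are justified by first restricting each factor in Eq. (20) to $k\le\Lambda$. Every Bloch fiber is then a finite matrix, the triangular factor still has determinant one, and the reference $X$ is still unitary. Each resulting term is an absolutely convergent momentum integral or involves products of two Hilbert–Schmidt operators. All terms therefore converge as $\Lambda\to\infty$ at fixed $\omega\neq0$.

### 4.2 The trace term

For matrix functions $z,z'$ write $(z,z')(\mathbf q)=\int_{\mathbf k}{\rm tr}\,z(\mathbf k)z'(\mathbf k+\mathbf q)$. Then ${\rm Tr}[z\psi^*z'\varphi]=\sum_{\mathbf q}(z,z')(\mathbf q)\,\psi_{\mathbf q}^*\varphi_{\mathbf q}$. Squaring the four entries of Eq. (20) gives

$${\rm Tr}(X^\dagger X-1)=\sum_{\mathbf q}\left[t_0|\psi_{\mathbf q}|^2+2{\rm Re}\,(t_1\psi_{\mathbf q}^*\varphi_{\mathbf q})+t_2|\varphi_{\mathbf q}|^2\right]-s\tau(0)+\|Yd_2\|_2^2,\tag{22}$$

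where $\tau=t_0+2{\rm Re}\,t_1+t_2$ and

$$t_0=(r,\rho d_1^2\rho)+(\rho d_2^2\rho,r),\qquad t_2=(d_2^2,\,y^\dagger A^\dagger Ay),$$
$$t_1=(d_2^2\rho,\,\rho Ay)+\big(d_2^2(B+sry)^\dagger\rho,\,\rho y\big).$$

The constant $-s\tau(0)$ is fixed by the vanishing of Eq. (22) at $\psi=\sqrt s$.

The choice of $y$ produces an exact cancellation. Since $rA+B^\dagger r=-y^\dagger(A^\dagger A+sr^2)$,

$$t_1(0)=\int_{\mathbf k}{\rm tr}\,d_2^2\left[(rA+B^\dagger r)y+sy^\dagger r^2y\right]=-t_2(0).\tag{23}$$

Write $\tau=2(r,r)+\tau_1$, and note that $2(r,r)(\mathbf q)=2{\rm Tr}\,r^2-\mathcal D_\omega(\mathbf q)$. Each of $\tau_1,t_1,t_2$ is a sum of terms $(z,z')$ that contain a factor $\eta$ and have total index at least $5/2$. Hölder's inequality and Eq. (13) give, for all $\mathbf q$ and $j=0,1,2$,

$$\sum_\omega\left(|\nabla^j\tau_1|+|\nabla^jt_1|+|\nabla^jt_2|\right)\lesssim\eta N\ell^j .\tag{24}$$

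With $\delta=\varphi-\psi$, Eq. (22) becomes

$${\rm Tr}(X^\dagger X-1)=\sum_{\mathbf q}\tau(\mathbf q)|\psi_{\mathbf q}|^2-s\tau(0)+R_\omega,$$
$$R_\omega=\sum_{\mathbf q}\left\{2{\rm Re}\,[(t_1+t_2)\psi_{\mathbf q}^*\delta_{\mathbf q}]+t_2|\delta_{\mathbf q}|^2\right\}+\|Yd_2\|_2^2 .\tag{25}$$

Equations (23) and (24) imply $\sum_\omega|t_1+t_2|\lesssim\eta N\chi^{1/2}$, and Eq. (18) gives $\langle|\delta|^2\rangle\le U$. For the last term we write

$$Y=\rho\,[\psi^*,\rho y]\,\varphi+ry\,(\psi^*\varphi-s).$$

Since $\rho y\in\eta S^2$, the integral $\int_{\mathbf k}\|(\rho y)(\mathbf k+\mathbf q)-(\rho y)(\mathbf k)\|^2$ is $\lesssim\eta^2\chi(\mathbf q)\int_{\mathbf k}w^4$. Together with Eq. (18), this gives $\|Y\|_2^2\lesssim\eta^2(G+U)\int_{\mathbf k}w^4$. Therefore

$$\sum_\omega|R_\omega|\lesssim\eta N(U+G).\tag{26}$$

No smallness of $u$ or of $\nabla\psi$ has been assumed.

### 4.3 The amplitude term

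Let $b$ be Hermitian with $\|b\|\le1/2$. We have $\ln\det[(1-b)(1+Z)]\le{\rm Tr}[(1-b)(1+Z)-1]$ and $b+\ln(1-b)\ge-b^2$. Hence

$$\Gamma_\omega\ge{\rm Tr}\,bZ-{\rm Tr}\,b^2 .$$

For $|\omega|\le1$ we choose $b=\lambda\,d_1^{-1}\rho\vartheta\rho\,d_1^{-1}$, where $\vartheta=u/(\epsilon+\epsilon_0)$ and $\lambda>0$ is a small numerical constant. The function $\vartheta$ satisfies

$$|\vartheta|\le\min(1,|u|),\qquad|\vartheta\psi|\le|u|,\qquad\vartheta\,(|\psi|^2-s)=u^2 .$$

Thus $\|b\|\lesssim\lambda$ and ${\rm Tr}\,b^2\lesssim\lambda^2NU$. Put $K=[r,\psi]$, so that $\|K\|_2^2=\sum_{\mathbf q}\mathcal D_\omega(\mathbf q)|\psi_{\mathbf q}|^2$. Substituting $r\psi=\psi r+K$ and its adjoint,

$$\lambda^{-1}{\rm Tr}\,bZ={\rm Tr}[\vartheta r(\psi r\psi^*-sr)r]=U\,{\rm Tr}\,r^3+2{\rm Re}\,{\rm Tr}[\vartheta\psi r^2K^\dagger]+{\rm Tr}[\vartheta KrK^\dagger].$$

The last two terms are bounded in modulus by $2(U\,{\rm Tr}\,r^4)^{1/2}\|K\|_2$ and $\sqrt2\|K\|_2^2$. By Eq. (13), a sufficiently small $\lambda$ gives

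$$\Gamma_\omega\ge c_0NU-\tfrac12\sum_{\mathbf q}\mathcal D_\omega(\mathbf q)|\psi_{\mathbf q}|^2\qquad\text{for }|\omega|\le1,\tag{27}$$

with a numerical constant $c_0>0$.

## 5. Free Energy Landscape

We define

$$\kappa=a(s)-\frac14\sum_\omega\tau_1(0),\qquad\mathbf j=-\frac14\sum_\omega\nabla\tau_1(0).\tag{28}$$

Both are continuous in $(s,\mathbf Q)$ by dominated convergence. Equation (24) gives $|\kappa-a(s)|\lesssim\eta N$ and $|\mathbf j|\lesssim\eta N\ell$. Inserting Eqs. (21) and (25) in Eq. (4),

$$F[e^{i\mathbf Q\cdot\mathbf x}\psi]-f(s,\mathbf Q)\ge\kappa(\langle|\psi|^2\rangle-s)+\frac14\sum_\omega\Big\{\sum_{\mathbf q}[\mathcal D_\omega(\mathbf q)-\tau_1(\mathbf q)+\tau_1(0)]|\psi_{\mathbf q}|^2+\Gamma_\omega-R_\omega\Big\}.$$

The terms $\mathcal D_\omega$ and $\Gamma_\omega$ are nonnegative at every frequency. By Eqs. (17) and (27), the frequencies $|\omega|\le1$ alone contribute at least $2c_1N(U+G)$, with a numerical constant $c_1>0$.

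For $\ell q\le1$ we expand $\tau_1$ to first order in $\mathbf q$, and for $\ell q>1$ we bound it directly. By Eqs. (24) and (26), all errors are $\lesssim\eta N(U+G)$. We now fix $\eta_0$ small enough to absorb them. Then, for every admissible reference and every $\psi$,

$$F[e^{i\mathbf Q\cdot\mathbf x}\psi]-f(s,\mathbf Q)\ge\kappa(\langle|\psi|^2\rangle-s)+\sum_{\ell q\le1}(\mathbf j\cdot\mathbf q)|\psi_{\mathbf q}|^2+c_1N(U+G).\tag{29}$$

It remains to find a reference for which the first two terms are harmless. We do this in three steps.

Firstly, we identify $\kappa$ and $\mathbf j$. Take two nearby admissible points $(s,\mathbf Q)$ and $(s',\mathbf Q+\mathbf q)$, and apply Eq. (29) with each as the reference for the other. This gives

$$\kappa(s'-s)+s'\,\mathbf j\cdot\mathbf q\le f(s',\mathbf Q+\mathbf q)-f(s,\mathbf Q)\le\kappa'(s'-s)+s\,\mathbf j'\cdot\mathbf q .$$

Hence $f$ is continuously differentiable on the admissible set, with

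$$\partial_sf=\kappa,\qquad\nabla_{\mathbf Q}f=s\,\mathbf j .\tag{30}$$

Secondly, we locate the best momentum. Apply Eq. (29) with the reference $(s,0)$ to $\psi=\sqrt s\,e^{i\mathbf Q\cdot\mathbf x}$, for arbitrary $\mathbf Q$. Here $U=0$ and $\eta=|h|$, so for a numerical constant $C_1$,

$$f(s,\mathbf Q)-f(s,0)\ge c_1sN\left[\chi(\mathbf Q)-C_1|h|\,\chi(\mathbf Q)^{1/2}\right].$$

Choose $c$ with $C_1c<1$ and $(1+C_1)c<\eta_0$. For each admissible $s>0$, the minimum over all $\mathbf Q$ is then attained, and every minimizer $\mathbf Q(s)$ obeys $\ell|\mathbf Q(s)|\le C_1|h|$. Such a momentum lies in the interior of the admissible range, so $\mathbf j(s,\mathbf Q(s))=0$.

Thirdly, we minimize $f$ on the compact set $s\ge0$, $|s-s_0|\le1/2$, $\ell|\mathbf Q|\le C_1|h|$. On this set $\kappa=a(s)+O(|h|N)$, and $a'(s)=\frac12\sum_\omega{\rm Tr}\,r^4\gtrsim N$. Also $a(s_0)\ge0$, with equality if $s_0>0$. Thus, for a numerical constant $C_2$, we have $\kappa>0$ when $s>s_0+C_2|h|$ and $\kappa<0$ when $s<s_0-C_2|h|$. A minimizer therefore obeys $|s-s_0|\le C_2|h|$, which is less than $1/2$ after reducing $c$. There are two cases.

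- If the minimizer has $s>0$, then $\kappa=0$ by Eq. (30), and $\mathbf j=0$ by the second step.
- If it has $s=0$, then $f\ge0$ on the whole set, because $f(0,\mathbf Q)=0$. Take $s_n\downarrow0$ such that $\mathbf Q(s_n)$ converges, and use the limit as $\mathbf Q$. By continuity, $\mathbf j(0,\mathbf Q)=0$ and $\kappa(0,\mathbf Q)=\lim f(s_n,\mathbf Q(s_n))/s_n\ge0$.

In both cases $\mathbf j=0$ and $\kappa(\langle|\psi|^2\rangle-s)\ge0$. With $\Delta_0=\sqrt s$, $c\le c_1$ and the units restored, Eq. (29) is Eq. (8). Its right side vanishes only if $|\Delta|=\Delta_0$ and $\Delta$ has no Fourier component other than $\mathbf Q$. This proves uniqueness. The zero-temperature statements are proved in the next section.

## 6. Phase Diagram

*Direction and gap.* The reflection $x\to-x$, combined with the spin rotation $\sigma_x$, leaves $F$ invariant. Uniqueness therefore forces $\mathbf Q=(0,Q)$ when $\Delta_0>0$.

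Now let $T=0$. The estimates of Sec. 3 also hold at $\omega=0$, where the unitarity of the reference $X$ gives $\|H_\Delta^{-1}\|\lesssim1/E_g$. The state is thus gapped. The gap stays open as $(h,Q)$ is scaled to zero, so two of the four levels $E_1\le\dots\le E_4$ are negative at every $\mathbf k$. If $\Delta_0=0$, admissibility gives $\tilde\mu_-\ge E_g/\sqrt2>|h|$ and the gas is empty. Hence $\Delta_0>0$ at any nonzero density.

*Absence of a BCS region.* Performing the frequency integral and adding the energy of the normal gas, we obtain

$$\Omega=\int_{\mathbf k}\left[\frac s{k^2+E_b}+\frac{k^2}2-\mu+\frac{Q^2}8+\frac{E_1+E_2-E_3-E_4}4\right].$$

The Doppler shift $Qk_y/2$ is common to all four levels and drops out. So $\Omega$ depends on $\mu$, $h$ and $Q$ only through $\mu-Q^2/8$ and $h'=h+\alpha Q/2$. Stationarity in $Q$, which is the usual zero-current condition, reads

$$Q=2\alpha P,\qquad P=\langle\sigma_x\rangle/n,\tag{31}$$

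where $n=-\partial_\mu\Omega$ and $\langle\sigma_x\rangle=-\partial_h\Omega$.

Suppose that $Q=0$ and $\alpha h\ne0$. Then $\partial_{h'}\Omega=0$ at $h'=h\neq0$. However, $\Omega$ is even and concave in $h'$. By second-order perturbation theory, its second derivative at $h'=0$ is strictly negative unless $\sigma_x$ commutes with the sign of the zero-field $H_\Delta$. That would require $\sigma_x$ to commute with $\xi/\sqrt{\xi^2+s}$, and hence with $\xi$, which fails for $\alpha k_x\ne0$. This contradiction completes the proof of the main result.

The boundary $h_1$ between the BCS and FF regions in Ref. [6] is therefore zero. This agrees with the plane-wave results for related gases [7–9], and it now holds with all periodic states allowed to compete.

*Distance to the LO state.* Let $\Delta=\Delta_1\cos(\mathbf q\cdot\mathbf x)$ with $\mathbf q\ne0$, at any temperature. If $\Delta_1^2\le2\Delta_0^2$, then $|\Delta|^2\le\Delta_0^2/2$ on a third of the plane. Otherwise $|\Delta|^2\ge3\Delta_0^2/2$ on a third of the plane. Equation (8) gives

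$$F_{\rm LO}-F_{\rm FF}\gtrsim N\Delta_0^4/E_g^2\tag{32}$$

for every amplitude and period. On the BCS side at $T=0$, this is a fixed fraction of the condensation energy.

*Fixed density.* A minimizer at given $\mu$ is also a minimizer at the density it carries. At $T=0$ the density cannot jump inside the field range. At a jump, the limits of the minimizers from the two sides would be distinct minimizers, which contradicts uniqueness.

Moreover, Eq. (12) shows that SO coupling only lowers $a(s)$ at fixed $\tilde\mu$. Comparison with the solution for $\alpha=0$ [19] gives $s_0\ge E_b(2\tilde\mu+E_b)$, and hence $E_g\ge E_b/2$. For $|h|\le cE_b/2$, every density is therefore realized by a single plane wave, without phase separation.

*Optimality of the field scale.* Take $\alpha=T=0$ and $0<E_b<\mu/2$. If the main result applies, rotational invariance makes the minimizer uniform. For $0<h<\mu$,

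$$4\pi\,\partial_sf(s,0)=\begin{cases}\ln\dfrac{(h+\sqrt{h^2-s})^2}{E_b(\sqrt{\mu^2+s}+\mu)},&s<h^2,\\[3mm] \ln\dfrac{\sqrt{\mu^2+s}-\mu}{E_b},&s\ge h^2.\end{cases}$$

The first branch decreases and the second increases, so the only candidates are $s=0$ and $s=s_0$. They are degenerate at the Chandrasekhar–Clogston field [20], given here by $h^2=\mu E_b+E_b^2/4<E_g^2/2$. Uniqueness fails at that field. The universal constant $c$ is thus smaller than $1/\sqrt2$, and only its numerical value can be improved.

## 7. Measurement of the FF Phase

Reference [6] proposed to detect the FF state through a single peak in the pair momentum distribution. Equation (8) supports this proposal for every state close to equilibrium. If a periodic configuration has excess free energy $\delta F$, then for $0<\zeta\le1$,

$$\sum_{\ell|\mathbf q-\mathbf Q|\ge\zeta}|\Delta_{\mathbf q}|^2\le\frac{\delta F}{cN\zeta^2}.$$

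At $T=0$, Eq. (31) ties the peak position to the spin polarization, which can be measured independently. At $T>0$, phase fluctuations in 2D broaden the peak. They lie outside the mean-field functional studied here.

## 8. Comparison between Cold Atoms and Solid Materials

Calculations for Rashba superconductors usually assume that the gap is much smaller than the SO splitting, which is in turn much smaller than the Fermi energy [5,13]. In cold atoms the three energies can be comparable. Equation (8) covers both situations with the same constant, as well as the case in which only the lower helicity band is occupied.

At weak coupling, $E_g$ is of order $T_c$ for all $T\le T_c$. For the clean model, the main result then excludes periodic stripes and skyrmion lattices from a whole strip $|h|\lesssim T_c$ of the field–temperature plane. For comparison, the soliton lattice of Ref. [13] sets in at $h\approx1.49\,T_c$ for $T=0.1\,T_c$. Amplitude-modulated states thus appear at the field scale where the present bound must end.

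## 9. Conclusion

We have proved that one plane wave is the unique minimizer of the mean-field free energy of the 2D Rashba Fermi gas, among all periodic order parameters, for $|h|\le cE_g$. The constant is universal across the BCS-BEC crossover and at all temperatures, and Eq. (8) bounds the cost of every competing state. At zero temperature and nonzero density, the minimizer is a gapped FF superfluid whenever $\alpha h\ne0$. We have not evaluated $c$, and the value produced by these estimates will be small. The gapless FF region at higher fields, the upper critical field and corrections beyond mean field are not addressed by this result.
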